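\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Limits of graphs and removal of outlying eigenvalues]{Measurable limits of graphs and removal of outlying eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the spectrum of a large regular graph with that of its measurable limit. We prove that every locally-globally convergent sequence of $d$-regular graphs can be changed in a vanishing proportion of its edges, keeping the vertex sets and the degree, so that the largest non-trivial eigenvalue in absolute value converges to the spectral radius of the limit graphing. Earlier results of this kind concern the Cheeger constant and do not preserve the size of the gap. In particular, the sequence is close to a near-Ramanujan sequence if and only if its limit is a Ramanujan graphing.

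The theorem also holds for tuples of permutations and for covers of a fixed graph, simultaneously for all polynomials with non-negative coefficients. It follows that a sequence of permutation representations of a non-abelian free group is close in the Hamming distance to a strongly convergent one if and only if its Loeb actions are tempered.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent The spectral gap of a large regular graph is easily destroyed. Let $\rho(G)$ denote the norm of the adjacency operator of a $d$-regular graph $G$ on the functions of mean zero. By Friedman's theorem, \cite{Friedman}, most $d$-regular graphs on $n$ vertices are \emph{near-Ramanujan}, that is, $\rho(G) \le 2\sqrt{d-1}+o(1)$. Adding one copy of the complete graph $K_{d+1}$ raises $\rho(G)$ to $d$. Strong convergence of permutation representations of free groups is just as sensitive. This property was established for random permutations by Bordenave and Collins, \cite{BC}, and it underlies the construction of hyperbolic surfaces with near optimal spectral gap, see \cite{HM} and the survey \cite{MN}.

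Measurable limits of graphs, on the other hand, do not notice a change of $o(n)$ edges. This applies to the local-global limits of Hatami, Lov\'asz and Szegedy, \cite{HLS}, and to Loeb ultraproducts. Such a limit $\cG$ is a graphing and has an adjacency operator of its own, cf.\ \cite{HST}. It is called \emph{Ramanujan} if $\rho(\cG) \le 2\sqrt{d-1}$, see \cite{BSV}. If $G_n$ converges to $\cG$, then
\begin{equation}\label{eq:semi}
\rho(\cG) \le \liminf_{n \to \infty} \rho(G_n),
\end{equation}
and the example above shows that the inequality can be strict. The problem we consider is whether equality can always be achieved by changing a vanishing proportion of the edges.

We do not know of a place where this question is posed in print, but its qualitative form has been studied from several directions. Kun showed in \cite{Kun}, while proving a conjecture of Bowen on Kazhdan groups, that a spectral gap in the limit allows one to turn the graphs into disjoint unions of expanders by changing $o(n)$ edges. Czumaj and Sohler, \cite{CS}, proved that a graph with no large poorly expanding set is close to an expander, and Saranurak and Wang, \cite{SW}, found large induced expanders inside graphs that expand away from a small set. These results are about cuts. They lose a constant factor in the expansion, and Cheeger's inequality loses more when one returns to eigenvalues. Modifications that preserve a sharp eigenvalue bound were constructed by Alon, \cite{Alon}, to adjust the number of vertices, and by Paredes, \cite{Paredes}, to remove short cycles. Both begin with a graph that already satisfies the bound and that has few short cycles.

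We show that the answer is yes, with no assumption on the local structure of the graphs. The modified graphs are regular and have the same vertices as the original ones. For permutation representations of the free group $\F_k$, a single modification gives the optimal norm for all elements of $\C[\F_k]$ with non-negative coefficients. From this we obtain an exact description of the sequences that are close to strongly convergent ones: they are those that satisfy the required norm bounds when tested on \emph{uniformly bounded} functions. We do not use the theorems of Friedman or of Bordenave and Collins.

The proof has two parts. In the first we show that all the excess in \eqref{eq:semi} disappears on functions that vanish on a suitable set $B$ of $o(n)$ vertices. This amounts to finding a local unit for the kernel of the limit representation. Local units were used by Kirchberg, \cite{Kir}, and by Kirchberg and R{\o}rdam, \cite[Proposition 4.6 and Remark 4.7]{KR}, to turn identities that hold modulo an ideal of an ultrapower into identities in norm. We need a local unit that is diagonal, and we get one from Grothendieck's factorization theorem, much as Le, Levina and Vershynin, \cite{LLV}, find the exceptional vertices of a sparse random graph.

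In the second part we repair the graph near $B$. It is not enough to delete $B$, since the loose ends must be reconnected, and this can create new outlying eigenvalues. Instead we switch each edge near $B$ with a distant edge whose neighbourhood is a tree. The region that has been changed then maps, locally injectively, into a small part of the original graph that avoids $B$, and this bounds its norm. The original graph need not contain any tree-like neighbourhoods. We create them beforehand, by gluing many isomorphic balls together into a cover of one of them.

The next section contains the definitions and a more precise account of the results.

\section{Preliminaries and overview}
\label{sec:prelim}

\noindent We treat regular graphs, permutations and covers in one framework. A \emph{graph} consists of a finite set of vertices, a finite set of \emph{darts}, a map $o$ that assigns to each dart its origin, and an involution $\iota$ without fixed points on the darts. The terminus of a dart $e$ is $t(e)=o(\iota e)$, and the pairs $\{e,\iota e\}$ are the edges. A graph is \emph{simple} if it has no loops and no multiple edges. We write $X[U]$ for the subgraph of $X$ induced on a set $U$ of vertices, and $N_r(U)$ for the set of vertices at distance at most $r$ from $U$.

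\begin{definition}
A \emph{pattern} $\Sigma$ is a connected graph with at least one dart, in which we allow the involution, written $s \mapsto \bar s$, to have fixed points, together with an integer $m(s) \ge 1$ for each dart $s$. Its vertices are called \emph{colours} and its darts \emph{labels}.

A \emph{labelled graph} is a graph in which each vertex has a colour and each dart has a label, such that if $e$ has label $s$, then $o(e)$ has colour $o(s)$ and $\iota e$ has label $\bar s$. It is a \emph{$\Sigma$-graph} if, for each label $s$, every vertex of colour $o(s)$ is the origin of exactly $m(s)$ darts with label $s$.
\end{definition}

\noindent If $\Sigma$ has one colour and one label, with $m=d$, then the $\Sigma$-graphs are the $d$-regular graphs. If $\Sigma$ is an ordinary graph and $m = 1$, then they are the finite covers of $\Sigma$. In particular, a bouquet of $k$ loops gives the $k$-tuples of permutations. A single edge joining two colours gives the biregular bipartite graphs.

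We fix a pattern $\Sigma$, and we let $\Delta$ be the largest degree of a vertex in a $\Sigma$-graph. A ball of radius $r$ then has at most $\beta(r) := (\Delta+1)^r$ vertices.

A \emph{polynomial} is a finite complex linear combination $a=\sum_w a_w w$ of words in the labels, the empty word included. Put $|a| = \sum_w |a_w| w$, and call $a$ \emph{non-negative} if $a=|a|$. For a labelled graph $Y$, let $w(Y)$ be the matrix whose $(x,y)$-entry is the number of walks from $x$ to $y$ with label $w$, and put $a(Y)=\sum_w a_w w(Y)$. If the degrees of $Y$ are at most $\Delta$, then the absolute row and column sums of $a(Y)$, and hence also its norm, are at most
$$L(a) := \sum_w |a_w| \, \Delta^{\mathrm{length}(w)}.$$

Vertex sets carry the uniform probability measure, unless we say otherwise. We write $1_U$ for the indicator function of $U$ and for the corresponding diagonal projection. For a $\Sigma$-graph $X$, let $P$ be the orthogonal projection onto the functions that have mean zero on each colour class. The functions that are constant on colour classes are invariant under $s(X)$ and under $s(X)^*=\bar s(X)$, for each label $s$. Hence $P$ commutes with $a(X)$. For a regular graph $G$ with its single label $s$, the matrix $s(G)$ is the adjacency matrix and $\rho(G)=\|s(G)P\|$. For $M \ge 1$ put
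$$\rho_M(a,X) = \max\big\{ \|a(X)f\|_2 : Pf=f, \ \|f\|_2 \le 1, \ \|f\|_\infty \le M \big\},$$
and write $\rho_M(G)=\rho_M(s,G)$ for a regular graph.

\begin{definition}
Let $X$ be a $\Sigma$-graph and let $Z$ be a set of vertices. A \emph{rewiring of $X$ within $Z$} is a $\Sigma$-graph with the same vertices, darts, origins, colours and labels as $X$, whose involution agrees with that of $X$ on all darts with origin outside $Z$.
\end{definition}

\noindent Every edge that is removed or added has both its ends in $Z$. The distance from a vertex to $Z$ is therefore the same before and after the rewiring.

From now on $(X_n)$ is a sequence of $\Sigma$-graphs with vertex sets $V_n$, where $|V_n| \to \infty$, and $\omega$ is a free ultrafilter on $\N$. A sequence of subsets $B_n \subseteq V_n$ is \emph{null} if $\lim_\omega |B_n|/|V_n|=0$.

\begin{definition}
Let $H$ be the Hilbert space obtained by separation and completion from the sequences of functions $f_n \colon V_n \to \C$ with $\sup_n \|f_n\|_\infty<\infty$, using the seminorm $\lim_\omega \|f_n\|_2$. Let $\cA$ be the unital $^*$-algebra of sequences $T=(T_n)$, where $T_n$ is a $V_n \times V_n$ matrix, whose absolute row and column sums are uniformly bounded. The \emph{Koopman representation} $\kappa$ of $\cA$ on $H$ is given by $\kappa(T)(f_n)=(T_nf_n)$.
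\end{definition}

\noindent The space $H$ is $L^2$ of the Loeb ultraproduct of the probability spaces $V_n$, and $\kappa$ is a $^*$-representation with $\|\kappa(T)\| \le \lim_\omega\|T_n\|$. We write $\kappa(a)$ for the image of $(a(X_n))$. The image of $(P_n)$ is a projection whose range $H_0$ has finite codimension, and we let $\kappa_0(a)$ be the restriction of $\kappa(a)$ to $H_0$. Since the uniformly bounded sequences with $P_nf_n=f_n$ are dense in $H_0$,
\begin{equation}\label{eq:bounded}
\|\kappa_0(a)\| = \sup_{M \ge 1} \, \lim_\omega \rho_M(a,X_n).
\end{equation}
For a bounded operator $T$ on a Hilbert space put
$$\mu_j(T)=\inf\{\|T-F\| : \operatorname{rank} F<j\}, \qquad \|T\|_\ess=\inf_{j \ge 1} \mu_j(T).$$
If $T$ is a matrix, then $\mu_j(T)$ is its $j$th largest singular value.

Our main result, Theorem \ref{thm:main}, provides rewirings $X_n'$ of $X_n$ within a null sequence of sets such that
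$$\lim_\omega \|a(X_n')P_n\| = \|\kappa_0(a)\|, \qquad \lim_\omega \mu_j(a(X_n')) = \mu_j(\kappa(a)),$$
for all non-negative polynomials $a$ and all $j$. The exceptional sets $B_n$ are found in Section \ref{sec:kernel}. In Section \ref{sec:local} we estimate the effect of a rewiring on norms, and in Section \ref{sec:unfold}, which is purely combinatorial, we construct the rewirings. The statements on graphings and on strong convergence, which involve ordinary limits, are Corollaries \ref{cor:graphing} and \ref{cor:strong}.

\section{The Koopman representation and null sets}
\label{sec:kernel}

\noindent We first record the general form of \eqref{eq:semi}.

\begin{lemma}\label{lem:lower}
Let $T,T' \in \cA$.
\begin{itemize}
\item[(i)] $\mu_j(\kappa(T)) \le \lim_\omega \mu_j(T_n)$ for all $j \ge 1$.
\item[(ii)] If the rows of $T_n$ and $T_n'$ agree outside a null sequence of sets, then $\kappa(T)=\kappa(T')$. In particular, $\kappa(a)$ is unchanged by rewirings within a null sequence of sets.
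\end{itemize}
\end{lemma}

\begin{proof}
(i). Choose $F_n$ of rank less than $j$ with $\|T_n-F_n\|=\mu_j(T_n)$. The bounded sequence $(F_n)$ defines an operator of rank less than $j$ on the Hilbert space ultraproduct of the spaces $L^2(V_n)$. This ultraproduct contains $H$, and the compression of the operator to $H$ is within $\lim_\omega \mu_j(T_n)$ of $\kappa(T)$.

(ii). If $(f_n)$ is uniformly bounded, then so is $(T_nf_n-T_n'f_n)$, and the supports of the latter functions form a null sequence. This proves the first claim. If $a$ has degree $r$, then a rewiring within $Z_n$ changes only rows of $a(X_n)$ indexed by $N_r(Z_n)$, and $|N_r(Z_n)| \le \beta(r)|Z_n|$.
\end{proof}

\noindent We use two known results. The first is the little Grothendieck theorem, see \cite[Section 5]{Pisier}, where the constant $2$ can be improved to $4/\pi$. The second is Kirchberg's $\ep$-test, \cite[Lemma A.1]{Kir}, see also \cite[Lemma 3.1]{KR}.

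\begin{lemma}\label{lem:GT}
Let $V$ be a finite set, and let $S$ be a linear map of norm $\ep$ from $\ell^\infty(V)$ into a Hilbert space. There is a probability measure $\nu$ on $V$ such that $\|Sf\|^2 \le 2\ep^2 \sum_x \nu(x)|f(x)|^2$ for all $f$.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $\Omega_n$ be non-empty sets and let $u_n^{(i)} \colon \Omega_n \to [0,\infty)$ be functions, for $n,i \in \N$. Suppose that for all $\ep>0$ and $l \in \N$ there are $x_n \in \Omega_n$ with $\lim_\omega u_n^{(i)}(x_n)<\ep$ for $i \le l$. Then there are $x_n \in \Omega_n$ with $\lim_\omega u_n^{(i)}(x_n)=0$ for all $i$.
\end{lemma}

\begin{prop}\label{prop:null}
For every countable subset of $\cA$ there is a null sequence $(B_n)$ such that
$$\lim_\omega \|T_n 1_{B_n^c}\| \le \|\kappa(T)\|$$
for all $T$ in that subset.
\end{prop}

\begin{proof}
Consider first a single element $T$, and put $c=\|\kappa(T)\|$. Let
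$$g(x)=\max\{x-c^2,0\}^{1/2}, \qquad S_n=g(T_n^*T_n), \qquad \ep_n=\max_{\|f\|_\infty \le 1}\|S_nf\|_2,$$
and choose $f_n$ for which the maximum is attained. We claim that $\lim_\omega \ep_n=0$. Given $\eta>0$, take a real polynomial $h$ in one variable with $|h-g| \le \eta$ on $[0,\sup_n\|T_n\|^2]$. As $g$ vanishes on the spectrum of $\kappa(T^*T)$, we have $\|\kappa(h(T^*T))\| \le \eta$. The sequence $(f_n)$ represents a vector in the unit ball of $H$, so
$$\lim_\omega \ep_n \le \eta+\lim_\omega\|h(T_n^*T_n)f_n\|_2 \le 2\eta.$$
This proves the claim.

Let $\nu_n$ be the measure that Lemma \ref{lem:GT} associates with $S_n$, and put
$$B_n=\{x \in V_n : \ep_n|V_n|\,\nu_n(x)>1\}.$$
Then $|B_n| \le \ep_n|V_n|$, so $(B_n)$ is null. If $f$ vanishes on $B_n$, then $\|S_nf\|_2^2 \le 2\ep_n\|f\|_2^2$. Since $T_n^*T_n \le c^2+S_n^2$, we get $\|T_n1_{B_n^c}\|^2 \le c^2+2\ep_n$.

A finite union of null sequences is null, and enlarging $B_n$ does not increase $\|T_n1_{B_n^c}\|$. The proposition therefore holds for finite subsets of $\cA$. For a countable subset, apply Lemma \ref{lem:test} with $\Omega_n$ the set of all subsets $B$ of $V_n$, and with the functions $|B|/|V_n|$ and $\max\{\|T_n1_{B^c}\|-\|\kappa(T)\|,0\}$.
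\end{proof}

\noindent Finitely many large singular values will be set aside by means of the following operators.

\begin{definition}
A sequence $K=(K_n)$ is \emph{flat of rank less than $j$} if
$$K_nf=\sum_{i=1}^{j-1}\langle f,\xi_{i,n}\rangle\,\eta_{i,n}$$
for some uniformly bounded functions $\xi_{i,n},\eta_{i,n}$ on $V_n$. It is \emph{flat} if this holds for some $j$.
\end{definition}

\begin{rem}\label{rem:flat}
The entries of a flat sequence are bounded by $c/|V_n|$ for some constant $c$, so flat sequences belong to $\cA$. If $K$ is any $V \times V$ matrix with entries bounded by $c/|V|$, then comparison with the Frobenius norm gives
\begin{equation}\label{eq:flat}
\max\{\|K1_W\|,\|1_WK\|\} \le c\,(|W|/|V|)^{1/2}, \qquad W \subseteq V.
\end{equation}
By the definition of $H$, the operators $\kappa(K)$, with $K$ flat of rank less than $j$, are norm dense among the operators on $H$ of rank less than $j$.

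For every polynomial $a$ the sequence $(a(X_n)(1-P_n))$ is flat. Indeed, $\Sigma$ is connected, so each colour class occupies a proportion of $V_n$ that is bounded below, and hence $(1-P_n)$ is flat. Moreover, the action of $a(X_n)$ on functions that are constant on colour classes is determined by $\Sigma$. The matrix $a(X_n)(1-P_n)$ is therefore the same for all rewirings of $X_n$.
\end{rem}

\section{Immersions and localization}
\label{sec:local}

\noindent In this section and the next we work with a single finite graph.

\begin{definition}
An \emph{immersion} $\pi \colon Y \to X$ of labelled graphs maps vertices to vertices and darts to darts, commutes with $o$ and $\iota$, preserves colours and labels, and is injective on the darts with any given origin.
\end{definition}

\noindent The lemma below is a version of the classical fact that passing to a cover does not increase the norm of the adjacency operator.

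\begin{lemma}\label{lem:immersion}
Let $\pi \colon Y \to X$ be an immersion, and let $W$ be the set of vertices in its image. Then $\|a(Y)\| \le \big\|1_W\,|a|(X)\,1_W\big\|$ for every polynomial $a$.
\end{lemma}

\begin{proof}
We use counting measures, which does not affect operator norms. For functions $f,g$ on $Y$ put
$$F(x)=\Big(\sum_{\pi(y)=x}|f(y)|^2\Big)^{1/2}, \qquad G(x)=\Big(\sum_{\pi(y)=x}|g(y)|^2\Big)^{1/2}.$$
These functions are supported in $W$ and have the same norms as $f$ and $g$. Let $\gamma$ be a walk in $X$, from $o(\gamma)$ to $t(\gamma)$. As $\pi$ is an immersion, distinct walks in $Y$ with image $\gamma$ have distinct initial vertices and distinct final vertices. The Cauchy--Schwarz inequality gives
$$\sum_{\pi(\gamma')=\gamma}|g(o(\gamma'))|\,|f(t(\gamma'))| \le G(o(\gamma))\,F(t(\gamma)).$$
Multiply by $|a_w|$, where $w$ is the label of $\gamma$, and sum over $\gamma$. This yields $|\langle a(Y)f,g\rangle| \le \langle |a|(X)F,G\rangle$.
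\end{proof}

\begin{lemma}\label{lem:tree}
Let $X$ be a $\Sigma$-graph, and let $T$ be a labelled tree in which each vertex is the origin of at most $m(s)$ darts with label $s$, for all $s$. If $e$ is a dart of $T$ and $e'$ is a dart of $X$ with the same label, then there is an immersion $T \to X$ that maps $e$ to $e'$.
\end{lemma}

\begin{proof}
Map $e$ to $e'$ and $\iota e$ to $\iota e'$, and proceed outwards. When a vertex of $T$ is reached, exactly one of its darts has been given an image. The image vertex has the same colour, and it has exactly $m(s)$ darts of each label $s$ with that origin. The remaining darts can therefore be mapped injectively, preserving labels. No vertex is reached twice, because $T$ is a tree.
\end{proof}

\noindent We next separate the region where a rewiring takes place from the rest of the graph. The argument is a discrete form of the IMS localization formula, cf.\ \cite{Simon}.

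\begin{lemma}\label{lem:local}
Let $X$ be a $\Sigma$-graph with vertex set $V$, and let $X'$ be a rewiring of $X$ within $Z$. Let $a$ have degree at most $r$, where $r \ge 1$, let $R \ge 4r$ be an integer, and put $U=N_R(Z)$. Let $K$ be a matrix with entries bounded by $c/|V|$. Then, for $B \subseteq V$ and $D=B \setminus Z$,
\begin{align*}
\|1_{D^c}(a(X')-K)1_{D^c}\| \le {}& \max\big\{\|1_{B^c}(a(X)-K)1_{B^c}\|,\ \|a(X'[U])\|\big\}\\
&+5L(a)\,r^2/R^2+2c\,(|U|/|V|)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\vartheta(x)$ be $\pi/2$ when $\dist(x,Z) \le r$, let it be $0$ when $\dist(x,Z) \ge R-r$, and let it be an affine function of $\dist(x,Z)$ in between. Let $\varphi$ and $\psi$ be the diagonal matrices with entries $\sin\vartheta(x)$ and $\cos\vartheta(x)$. A walk of length at most $r$ that starts in the support of $\psi$ does not meet $Z$, and one that starts in the support of $\varphi$ stays in $U$. Hence
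\begin{equation}\label{eq:two}
\psi\,a(X')\,\psi=\psi\,a(X)\,\psi, \qquad \varphi\,a(X')\,\varphi=\varphi\,a(X'[U])\,\varphi.
\end{equation}
The matrix $E_1=a(X')-\varphi\,a(X')\,\varphi-\psi\,a(X')\,\psi$ has entries
$$\big(1-\cos(\vartheta(x)-\vartheta(y))\big)\,a(X')(x,y).$$
If $a(X')(x,y) \ne 0$, then $x$ and $y$ are at distance at most $r$ in $X'$, so $|\vartheta(x)-\vartheta(y)| \le \pi r/R$. The entries of $E_1$ are thus dominated by those of $5(r/R)^2|a|(X')$, and $\|E_1\| \le 5L(a)r^2/R^2$. As $1-\psi$ is supported in $U$, it follows from \eqref{eq:flat} that
$$E_2=K-\psi K\psi=(1-\psi)K+\psi K(1-\psi)$$
has norm at most $2c(|U|/|V|)^{1/2}$. By \eqref{eq:two},
$$a(X')-K=\varphi\,a(X'[U])\,\varphi+\psi\,(a(X)-K)\,\psi+E_1-E_2.$$

Let $f,g$ be unit vectors that vanish on $D$. Since $\psi$ vanishes on $Z$, the vectors $\psi f$ and $\psi g$ vanish on $B$. The first two terms therefore contribute to $|\langle(a(X')-K)f,g\rangle|$ at most the maximum in the statement multiplied by
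$$\|\varphi f\|_2\|\varphi g\|_2+\|\psi f\|_2\|\psi g\|_2.$$
This factor is at most $1$, because $\varphi^2+\psi^2=1$.
\end{proof}

\section{Unfolding a graph near a small set}
\label{sec:unfold}

\noindent The rewirings to which both Lemma \ref{lem:immersion} and Lemma \ref{lem:local} apply are the following.

\begin{definition}
Let $X$ be a $\Sigma$-graph, let $Z$ and $B$ be sets of vertices, and let $R \ge 1$ be an integer. An \emph{$R$-unfolding of $X$ along $Z$ away from $B$} is a rewiring $X'$ of $X$ within $Z$ for which there is an immersion $X'[N_R(Z)] \to X$ whose image contains no vertex of $B$.
\end{definition}

\noindent The sets $Z$ and $B$ are allowed to meet. An unfolding of a simple graph is simple, since all new edges lie in $X'[N_R(Z)]$, and a graph with a loop or a multiple edge has no immersion into a simple graph.

We first produce tree-like neighbourhoods without adding vertices. Two sets of vertices are called \emph{separated} if they are disjoint and no edge joins them.

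\begin{lemma}\label{lem:trees}
For all integers $R,R_1 \ge 1$ there is a constant $C_1$ with the following property. Let $X$ be a $\Sigma$-graph with vertex set $V$, let $D \subseteq V$, and let $p \ge 1$ be an integer with $C_1(|D|+p) \le |V|$. Then there are a set $Z_1 \subseteq V \setminus D$ with $|Z_1| \le C_1p$, an $R$-unfolding $X_1$ of $X$ along $Z_1$ away from $D$, and vertices $z_1,\dots,z_p$, such that the balls of radius $R_1$ about the $z_i$ in $X_1$ are contained in $Z_1$, are pairwise separated, and induce trees.
\end{lemma}

\begin{proof}
Put $R_2=R_1+R$. Up to isomorphism, only finitely many rooted labelled graphs, say $\tau$, occur as induced balls of radius $R_2$ in $\Sigma$-graphs. Since free groups are residually finite, there is a finite group $Q$ with $\Delta\beta(R_1)$ generators such that no non-empty reduced word of length at most $2R_1+1$ in these generators equals $1$. Both $\tau$ and $Q$ depend only on $\Sigma$, $R$ and $R_1$.

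Take a maximal set of vertices outside $N_{R_2}(D)$ whose mutual distances exceed $2R_2+1$. It has at least
$$\frac{|V|-\beta(R_2)|D|}{\beta(2R_2+1)}$$
elements, and this is at least $\tau p|Q|$ if $C_1$ is large enough. We can therefore select $p|Q|$ of these vertices whose induced balls of radius $R_2$ are isomorphic to one rooted labelled graph $(Y,y)$. The balls are pairwise separated and disjoint from $D$. Identify the subgraph induced on their union with the disjoint union $Y \times Q \times \{1,\dots,p\}$ of copies of $Y$.

Let $Y_0$ be the subgraph of $Y$ induced on the ball of radius $R_1$ about $y$. Choose one dart $e$ from each edge of $Y_0$, assign distinct generators $q_e$ of $Q$ to these darts, and put $q_{\iota e}=q_e^{-1}$. Put $q_e=1$ for the other darts of $Y$. Define $X_1$ by pairing the darts
$$(e,g,i) \quad \text{and} \quad (\iota e,\,gq_e,\,i),$$
for all darts $e$ of $Y$, all $g \in Q$ and all $i$, and by leaving the other darts of $X$ as they were. This is a rewiring within the vertex set $Z_1$ of $Y_0 \times Q \times \{1,\dots,p\}$, and $|Z_1| \le \beta(R_1)|Q|\,p$.

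The set $N_R(Z_1)$ is the union of the selected balls. Projection onto the first coordinate is an immersion $X_1[N_R(Z_1)] \to Y$. Composing it with the inclusion of one copy of $Y$ in $X$, we see that $X_1$ is an $R$-unfolding along $Z_1$ away from $D$.

Put $z_i=(y,1,i)$. A walk in $X_1$ of length at most $R_1$ from $z_i$ projects to a walk from $y$. The ball of radius $R_1$ about $z_i$ is thus contained in the vertex set of $Y_0 \times Q \times \{i\}$, and these sets are pairwise separated. Suppose that the ball does not induce a tree. A spanning tree of shortest paths and one further edge then give a closed non-backtracking walk in the ball, of positive length at most $2R_1+1$. It projects to a non-backtracking walk $e_1,\dots,e_l$ in $Y_0$ with $q_{e_1}\cdots q_{e_l}=1$. This contradicts the choice of $Q$.
\end{proof}

\begin{prop}\label{prop:unfold}
For every integer $R \ge 1$ there is a constant $C(R) \ge 1$ with the following property. Let $X_0$ be a $\Sigma$-graph with vertex set $V$, and let $B \subseteq V$ be non-empty with $C(R)|B| \le |V|$. Then there are $\Sigma$-graphs $X_1,X_2$ and sets $Z_1,Z_2 \subseteq V$ such that:
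\begin{itemize}
\item[(i)] $X_l$ is an $R$-unfolding of $X_{l-1}$ along $Z_l$ away from $B$, for $l=1,2$.
\item[(ii)] $\beta(R)|Z_l| \le C(R)|B|$, for $l=1,2$.
\item[(iii)] $B \subseteq Z_2$.
\end{itemize}
\end{prop}

\begin{proof}
Put $I=N_{R+1}(B)$. Choose one dart from each edge that has an end in $I$, and call these darts $e_1,\dots,e_p$. Then $1 \le p \le \Delta\beta(R+1)|B|$. Let $h$ be the number of colours. If $C(R)$ is large enough, we can apply Lemma \ref{lem:trees} to $X_0$ with this $p$, with $R_1=R+h$, and with $D=N_{2R+3}(B)$. We obtain $X_1$, $Z_1$ and $z_1,\dots,z_p$. No dart with origin in $D$ has been rewired, so the sets $N_r(B)$, $r \le 2R+3$, and the edges meeting $I$ are the same in $X_1$ as in $X_0$. In the rest of the proof, $\iota$, $t$ and distances refer to $X_1$.

\emph{The switching.} As $\Sigma$ is connected, there is a dart $e_i^*$ with the same label as $e_i$ and with origin within distance $h-1$ of $z_i$. The set
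$$T_i=N_R\big(\{o(e_i^*),t(e_i^*)\}\big)$$
lies in the ball of radius $R_1$ about $z_i$, and so it induces a tree. The sets $N_{2R+2}(B),T_1,\dots,T_p$ are pairwise separated. Define $X_2$ by pairing $e_i$ with $\iota e_i^*$, and $\iota e_i$ with $e_i^*$, for each $i$. This is a rewiring of $X_1$ within
$$Z_2=N_{R+2}(B) \cup \{o(e_i^*),\,t(e_i^*) : 1 \le i \le p\}.$$
Condition (iii) holds, and (ii) holds if $C(R)$ is large enough. It remains to find an immersion $\pi \colon X_2[U] \to X_1$ that avoids $B$, where
$$U=N_R(Z_2)=N_{2R+2}(B) \cup T_1 \cup \dots \cup T_p.$$

\emph{The immersion.} Call the $2p$ darts $e_i$ and $\iota e_i$ the \emph{cut darts}. Removing the edge $\{e_i^*,\iota e_i^*\}$ divides the tree on $T_i$ into two rooted trees of depth at most $R$. In $X_2$ each cut dart $e$ leads to the root of one of these $2p$ trees, which we denote by $T(e)$. Different cut darts lead to different trees, and the edge containing $e$ is the only edge of $X_2[U]$ that joins $T(e)$ to the rest of $U$.

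Let $\pi$ be the identity on the subgraph induced on $N_{2R+2}(B) \setminus I$. This subgraph contains no cut dart, so it is the same in $X_1$ and $X_2$.

Suppose that $e$ is a cut dart with $o(e) \notin I$. Its terminus $t(e)$ in $X_1$ lies in $I$ and has a neighbour outside $I$, so its distance to $B$ is exactly $R+1$. Apply Lemma \ref{lem:tree} to the tree formed by $T(e)$ and the edge of $X_2$ containing $e$, sending $e$ to $e$. The root of $T(e)$ is mapped to $t(e)$. Hence $T(e)$ is mapped into the ball of radius $R$ about $t(e)$, which does not meet $B$. At each vertex of $N_{2R+2}(B) \setminus I$ the map $\pi$ is now the identity on all darts, and in particular it is injective on them.

Finally, let $v \in I$. All darts with origin $v$ are cut, so the component of $v$ in $X_2[U]$ is a tree of depth at most $R+1$ with root $v$. Pick a dart at $v$. It equals $e_i$ or $\iota e_i$ for some $i$, and by Lemma \ref{lem:tree} we can immerse the component in $X_1$ so that this dart goes to $e_i^*$ or to $\iota e_i^*$, respectively. Then $\pi(v)$ lies outside $N_{2R+3}(B)$, so the image does not meet $B$. This defines $\pi$ on all of $X_2[U]$.
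\end{proof}

\section{The proof of the main result}
\label{sec:main}

\noindent We return to the sequence $(X_n)$ and the ultrafilter $\omega$. Let $\cP$ consist of the polynomials $b$ with coefficients in $\Q+i\Q$, together with the polynomials $|b|$. This set is countable and closed under $b \mapsto |b|$. By Remark \ref{rem:flat} we can choose, for each $b \in \cP$, a countable set $\cK_b$ of flat sequences which contains $(b(X_n)(1-P_n))$ and which satisfies
\begin{equation}\label{eq:family}
\mu_j(\kappa(b))=\inf\big\{\|\kappa(b)-\kappa(K)\| : K \in \cK_b \text{ flat of rank less than } j\big\}
\end{equation}
for all $j \ge 1$.

\begin{definition}
Let $Y_n$ be rewirings of $X_n$, and let $B_n \subseteq V_n$. We say that $(Y_n)$ is \emph{controlled off} $(B_n)$ if
\begin{equation}\label{eq:control}
\lim_\omega\big\|1_{B_n^c}(b(Y_n)-K_n)1_{B_n^c}\big\| \le \max\big\{\|\kappa(b)-\kappa(K)\|,\ \|\kappa(|b|)\|_\ess\big\}
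\end{equation}
for all $b \in \cP$ and $K \in \cK_b$.
\end{definition}

\begin{prop}\label{prop:control}
Suppose that $(Y_n)$ is controlled off $(B_n)$. For all $n$ in some set belonging to $\omega$, let $Y_n'$ be an $R_n$-unfolding of $Y_n$ along $Z_n$ away from $B_n$. If $\lim_\omega R_n=\infty$ and the sets $U_n=N_{R_n}(Z_n)$ form a null sequence, then $(Y_n')$ is controlled off $(B_n \setminus Z_n)$.
\end{prop}

\begin{proof}
Let $b \in \cP$. Let $W_n$ be the set of vertices in the image of an immersion $Y_n'[U_n] \to Y_n$ that avoids $B_n$. Then $(W_n)$ is null, as $|W_n| \le |U_n|$. For every $K' \in \cK_{|b|}$ we use Lemma \ref{lem:immersion}, then \eqref{eq:flat}, and then \eqref{eq:control} for $|b|$, to get
\begin{align*}
\lim_\omega\|b(Y_n'[U_n])\| &\le \lim_\omega\big\|1_{W_n}|b|(Y_n)1_{W_n}\big\|\\
&=\lim_\omega\big\|1_{W_n}\big(|b|(Y_n)-K_n'\big)1_{W_n}\big\|\\
&\le \max\big\{\|\kappa(|b|)-\kappa(K')\|,\ \|\kappa(|b|)\|_\ess\big\}.
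\end{align*}
By \eqref{eq:family}, the infimum of the last expression over $K'$ is $\|\kappa(|b|)\|_\ess$. Now let $K \in \cK_b$ and apply Lemma \ref{lem:local} to $Y_n$, $Y_n'$, $b$ and $K_n$. The two error terms tend to zero along $\omega$, and the limit of each term in the maximum is at most the right-hand side of \eqref{eq:control}.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X_n)$ be a sequence of $\Sigma$-graphs whose sizes tend to infinity, and let $\omega$ be a free ultrafilter on $\N$. There are rewirings $X_n'$ of $X_n$, within a null sequence of sets, such that the following holds for all polynomials $a$ and all $j \ge 1$:
\begin{itemize}
\item[(i)] $\|\kappa_0(a)\| \le \lim_\omega\|a(X_n')P_n\| \le \max\big\{\|\kappa_0(a)\|,\ \|\kappa(|a|)\|_\ess\big\}$. \vspace{.1cm}
\item[(ii)] $\mu_j(\kappa(a)) \le \lim_\omega\mu_j(a(X_n')) \le \max\big\{\mu_j(\kappa(a)),\ \|\kappa(|a|)\|_\ess\big\}$.
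\end{itemize}
In particular, if $a$ is non-negative, then
$$\lim_\omega\|a(X_n')P_n\|=\|\kappa_0(a)\|, \qquad \lim_\omega\mu_j(a(X_n'))=\mu_j(\kappa(a)).$$
If $X_n$ is simple, then so is $X_n'$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:null} to the countably many elements $(b(X_n)-K_n)$, where $b \in \cP$ and $K \in \cK_b$. We obtain a null sequence $(B_n)$ off which $(X_n)$ is controlled. After adding a vertex to each $B_n$ we may assume that $B_n \ne \emptyset$.

Let $R_n$ be the largest integer $R \ge 1$ with $R\,C(R)|B_n| \le |V_n|$, where $C(R)$ is as in Proposition \ref{prop:unfold}. For each fixed $R$, the set of $n$ for which this inequality holds belongs to $\omega$. Hence $R_n$ is defined on a set in $\omega$, and $\lim_\omega R_n=\infty$. Put $X_n'=X_n$ when $R_n$ is not defined. For the other $n$, Proposition \ref{prop:unfold} gives successive $R_n$-unfoldings $X_{n,1}$ and $X_n' := X_{n,2}$ away from $B_n$, along sets $Z_{n,1}$ and $Z_{n,2} \supseteq B_n$, with
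$$|N_{R_n}(Z_{n,l})| \le \beta(R_n)|Z_{n,l}| \le |V_n|/R_n, \qquad l=1,2.$$
Thus $X_n'$ is a rewiring of $X_n$ within the null sequence $Z_{n,1} \cup Z_{n,2}$, and it is simple if $X_n$ is.

By Proposition \ref{prop:control}, the sequence $(X_{n,1})$ is controlled off $(B_n \setminus Z_{n,1})$, and hence off $(B_n)$. A second application shows that $(X_n')$ is controlled off the empty sets. In other words,
$$\lim_\omega\|b(X_n')-K_n\| \le \max\big\{\|\kappa(b)-\kappa(K)\|,\ \|\kappa(|b|)\|_\ess\big\}$$
for all $b \in \cP$ and $K \in \cK_b$. The choice $K_n=b(X_n)(1-P_n)=b(X_n')(1-P_n)$ gives the upper bound in (i) for $b$, and \eqref{eq:family} gives the upper bound in (ii). Replacing $b$ by $a$ changes each of the quantities involved by at most $L(a-b)$, so the upper bounds hold for all polynomials. The lower bounds follow from Lemma \ref{lem:lower}.

If $a=|a|$, then $\|\kappa(|a|)\|_\ess \le \mu_j(\kappa(a))$ by definition, and $\|\kappa(|a|)\|_\ess \le \|\kappa_0(a)\|$ because $H_0$ has finite codimension. This gives the two equalities.
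\end{proof}

\noindent The two equalities cannot be extended to all polynomials. Let $\Gamma$ be the Baumslag--Solitar group with generators $x,y$ and the single relator $u=yx^2y^{-1}x^{-3}$. It is sofic but not residually finite, see \cite{Pestov}. Let $(X_n)$ be given by the pairs of permutations in a sofic approximation of $\Gamma$. Then $\kappa(1-u)=0$. If $\lim_\omega\|(1-u)(X_n')P_n\|=0$, then $u(X_n')$ is the identity permutation for all $n$ in a set belonging to $\omega$. These $X_n'$ would be finite actions of $\Gamma$ that separate its elements, which is impossible.

For regular graphs the theorem has the following finite form.

\begin{cor}\label{cor:finite}
For all $d \ge 1$ and $\ep>0$ there is $M$ such that every simple $d$-regular graph $G$, with vertex set $V$, differs in at most $\ep|V|$ edges from a simple $d$-regular graph $G'$ on $V$ with $\rho(G') \le \rho_M(G)+\ep$.
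\end{cor}

\begin{proof}
Otherwise there is, for each $n$, a counterexample $G_n$ with $M=n$. A function with $\|f\|_2 \le 1$ satisfies $\|f\|_\infty \le |V_n|^{1/2}$, so $\rho_n(G_n)=\rho(G_n)$ if $|V_n| \le n^2$. Hence $|V_n|>n^2$. Theorem \ref{thm:main} and \eqref{eq:bounded} give simple rewirings $G_n'$, within a null sequence of sets, such that
$$\lim_\omega\rho(G_n')=\|\kappa_0(s)\| \le \lim_\omega\rho_n(G_n).$$
This contradicts the choice of the $G_n$.
\end{proof}

\noindent Recall from \cite{HLS} that a colouring of the vertices of a graph by finitely many colours determines, for each $r$, the distribution of the coloured ball of radius $r$ about a random vertex. A sequence $(G_n)$ converges \emph{locally-globally} to a graphing $\cG$ if, for each $r$ and each number of colours, the sets of these distributions converge in the Hausdorff metric to the closure of the corresponding set for measurable colourings of $\cG$. As in the introduction, $\rho(\cG)$ is the norm of the adjacency operator of $\cG$ on the square integrable functions of mean zero.

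\begin{cor}\label{cor:graphing}
Let $G_n$ be simple $d$-regular graphs on $V_n$, with $|V_n| \to \infty$, that converge locally-globally to a graphing $\cG$. Then there are simple $d$-regular graphs $G_n'$ on $V_n$, differing from $G_n$ in $o(|V_n|)$ edges, such that
$$\lim_{n \to \infty}\rho(G_n')=\rho(\cG).$$
Every sequence of $d$-regular graphs that differs from $(G_n)$ in $o(|V_n|)$ edges has $\liminf \rho \ge \rho(\cG)$. In particular, $(G_n)$ can be made near-Ramanujan by changing $o(|V_n|)$ edges if and only if $\cG$ is Ramanujan.
\end{cor}

\begin{proof}
Let $f$ take values in a fixed finite subset of $\C$, let $\bar f$ be its mean, and let $A$ be the adjacency operator. The numbers $\|f-\bar f\|_2$ and $\|A(f-\bar f)\|_2$ depend continuously on the distribution of the balls of radius one coloured by $f$. Functions with finitely many values are dense in $L^2(\cG)$, and sequences of functions with a common finite set of values are dense in $H$. It follows that $\|\kappa_0(s)\|=\rho(\cG)$ for every $\omega$.

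The lower bound now follows from Lemma \ref{lem:lower}. By \eqref{eq:bounded} we have $\limsup_n\rho_M(G_n) \le \rho(\cG)$ for each $M$. Apply Corollary \ref{cor:finite} to $G_n$ with $\ep=\ep_n$, where $\ep_n$ tends to zero sufficiently slowly. The resulting graphs satisfy $\limsup_n\rho(G_n') \le \rho(\cG)$.
\end{proof}

\noindent We finally consider homomorphisms $\sigma_n \colon \F_k \to \mathrm{Sym}(V_n)$, viewed as representations by permutation matrices. They are the $\Sigma$-graphs for the bouquet of $k$ loops, and an element of $\C[\F_k]$, written in reduced words, is a polynomial. Here $\kappa_0$ is the Koopman representation of the Loeb action of $\F_k$ on the functions of mean zero. Let $\lambda$ be the regular representation. One says that $\kappa_0$ is \emph{tempered} if $\|\kappa_0(a)\| \le \|\lambda(a)\|$ for all $a \in \C[\F_k]$, and that $(\sigma_n)$ \emph{converges strongly} if $\|\sigma_n(a)P_n\| \to \|\lambda(a)\|$ for all $a \in \C[\F_k]$. The Hamming distance $d_H(\sigma_n,\sigma_n')$ is the proportion of points in $V_n$ at which $\sigma_n$ and $\sigma_n'$ differ on at least one of the $k$ generators.

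\begin{cor}\label{cor:strong}
Let $k \ge 2$, and let $\sigma_n \colon \F_k \to \mathrm{Sym}(V_n)$ be homomorphisms with $|V_n| \to \infty$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] There is a strongly convergent sequence $\sigma_n' \colon \F_k \to \mathrm{Sym}(V_n)$ with $d_H(\sigma_n,\sigma_n') \to 0$. \vspace{.1cm}
\item[(ii)] The representation $\kappa_0$ is tempered for every free ultrafilter $\omega$. \vspace{.1cm}
\item[(iii)] $\limsup_n\rho_M(a,\sigma_n) \le \|\lambda(a)\|$ for all $M$ and all non-negative $a \in \C[\F_k]$.
\end{itemize}
\end{cor}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) follows from Lemma \ref{lem:lower}, and (ii) $\Rightarrow$ (iii) follows from \eqref{eq:bounded}.

(iii) $\Rightarrow$ (i). Fix $\omega$, and let $(\sigma_n')$ be given by Theorem \ref{thm:main}. Then $\lim_\omega d_H(\sigma_n,\sigma_n')=0$, and $\|a\|_\omega := \lim_\omega\|\sigma_n'(a)P_n\|$ is a $C^*$-seminorm on $\C[\F_k]$ with $\|1\|_\omega=1$. By (iii) and \eqref{eq:bounded} we have $\|a\|_\omega \le \|\lambda(a)\|$ for all non-negative $a$.

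We pass to general elements by rapid decay, following Magee and de la Salle, \cite{MdlS}. Haagerup's inequality, \cite{Haagerup}, gives
$$\|\lambda(a)\| \le (r+1)^{3/2}\|a\|_{\ell^2}$$
when $a$ is supported on words of length at most $r$. Such an $a$ can be written as $a_1-a_2+ia_3-ia_4$, where each $a_l$ is non-negative, is supported on words of length at most $r$, and satisfies $\|a_l\|_{\ell^2} \le \|a\|_{\ell^2} \le \|\lambda(a)\|$. Hence $\|a\|_\omega \le 4(r+1)^{3/2}\|\lambda(a)\|$. Applying this estimate to $(a^*a)^q$ we get
$$\|a\|_\omega^{2q} \le 4(2qr+1)^{3/2}\|\lambda(a)\|^{2q}, \qquad q \ge 1,$$
and so $\|a\|_\omega \le \|\lambda(a)\|$. The reduced $C^*$-algebra of $\F_k$ is simple, by the theorem of Powers, \cite{Powers}. Therefore $\|a\|_\omega=\|\lambda(a)\|$ for all $a$.

It remains to remove the ultrafilter. Enumerate the elements of $\C[\F_k]$ with coefficients in $\Q+i\Q$ as $b_1,b_2,\dots$, and put
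$$\delta_n=\min_{\sigma}\Big(d_H(\sigma_n,\sigma)+\sum_{l=1}^\infty 2^{-l}\min\big\{1,\ \big|\,\|\sigma(b_l)P_n\|-\|\lambda(b_l)\|\,\big|\big\}\Big),$$
where $\sigma$ runs over the homomorphisms $\F_k \to \mathrm{Sym}(V_n)$. We have shown that $\lim_\omega\delta_n=0$ for every free ultrafilter $\omega$. Hence $\delta_n \to 0$, and any sequence of minimizers satisfies (i).
\end{proof}

\noindent Our results are asymptotic. They give no rate for the error $o(1)$, and Corollary \ref{cor:graphing} does not produce graphs that are exactly Ramanujan. The switching in Proposition \ref{prop:unfold} also depends on the freedom to pair any two darts with opposite labels, and it does not respect relations between the generators. We do not know whether Corollary \ref{cor:strong} holds for actions of surface groups.

\end{document}
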